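\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Automorphic conjugacy classes and the Farey graph]{Automorphic conjugacy classes in the free group on two generators via the Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cooper and Rowland's classification of the automorphic conjugacy classes of $F_2$, and of the resulting sharp bound on the number of minimal words conjectured by Myasnikov and Shpilrain.
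The length of a cyclic word in a basis is the sum of two numbers attached to the ends of an edge of the Farey graph.
Around each vertex these numbers form a sum of absolute values, so the shortest bases are found by taking a median.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F_2$ is the free group with basis $a,b$, and a bar denotes inversion.
A \emph{cyclic word} is a conjugacy class of $F_2$, written as a cyclically reduced word up to rotation.
An \emph{automorphic conjugacy class} is an orbit $W$ of $\Aut F_2$ on $F_2$, and the shortest elements of $W$ are its \emph{minimal words}.
The eight automorphisms that preserve $\{a,b,\bar a,\bar b\}$ are called \emph{permutations}.
With the inner automorphisms they generate a subgroup $J$, and $[u]$ denotes the $J$-orbit of $u$.
The $J$-orbits of the minimal words of $W$ are the vertices of a directed graph $\Gamma(W)$, recalled in Section~\ref{graph}.

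The number of minimal words governs the running time of Whitehead's algorithm~\cite{Whitehead}.
Myasnikov and Shpilrain~\cite{MS} bounded this number by a polynomial in the minimal length $n$, and conjectured the sharp bound $8n^2-40n$ for $n\ge9$.
Khan~\cite{Khan04} proved the corresponding inequality $|V(\Gamma(W))|\le n-5$ when $n\ge10$ and $\Gamma(W)$ has at least $4373$ vertices.
Cooper and Rowland~\cite{CR} proved it in general.

\begin{theorem}[Cooper--Rowland]\label{bound}
If the minimal words of an automorphic conjugacy class $W$ have length $n\ge9$, then $\Gamma(W)$ has at most $n-5$ vertices.
\end{theorem}

They deduced this from a complete list of the graphs $\Gamma(W)$, which is Theorems~\ref{nonroot}--\ref{alternating} below.
Their proof, the only one we know of, explores $\Gamma(W)$ one automorphism at a time.
It uses Whitehead's peak reduction theorem, results of their earlier paper~\cite{CR11}, two case analyses over the eight permutations, and a check of $32$ families of words.

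We prove the bound and the classification without these ingredients.
The idea is to fix the word, vary the basis, and divide by the symmetries of the word only at the end.
Bases are edges of the Farey graph.
A single substitution, Equation~\eqref{twist}, shows that the shortest bases form one of five simple shapes, and $\Gamma(W)$ is read off from the shape.

Several ideas are borrowed.
Lemma~\ref{climbing} adapts Conway's climbing lemma for quadratic forms~\cite[Lecture~1]{Conway}; Bowditch~\cite{Bowditch} uses similar monotonicity for traces.
The effect of $y\mapsto yx$ on the gaps between letters $y^{\pm1}$, and the odd rotation in the last step of Section~\ref{rootsection}, appear in the proofs of Lemmas~3.2 and~4.5 of~\cite{CR}.
Khan~\cite{Khan26} recently described the graph of a whole orbit, with words of all lengths, as the quotient of a tree of triangles by a stabilizer.
Lemma~\ref{model} is that identification with loops and multiplicities retained.
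His description does not record word length, which is the subject of the lemmas that follow it here.

We assume only two classical results.
The first is due to Nielsen~\cite{Nielsen}; see also \cite[Section~I.4]{LS}.

\begin{theorem*}[Nielsen]
Abelianization induces an isomorphism $\Out F_2\to\mathrm{GL}_2(\Z)$.
\end{theorem*}

The second is the structure of the \emph{Farey graph}~\cite[Lecture~1]{Conway}.
Its vertices are the primitive vectors of $\Z^2$ up to sign, and its edges are the pairs that form a basis.
If $\{x,y\}$ is an edge, the neighbors of $x$ are the vertices $y+tx$ for $t\in\Z$, and two of them are adjacent exactly when their values of $t$ are consecutive.
Thus $\{x,y\}$ lies in two triangles, whose third vertices $y\pm x$ we call its \emph{apexes}.
By the Euclidean algorithm, the whole graph can be grown from any edge by attaching triangles one at a time, each along an existing edge and with a new third vertex.
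The ends of that existing edge are the \emph{parents} of the new vertex.
The group $\mathrm{SL}_2(\Z)$ is transitive on edges and is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

The classification is stated in the following terms from~\cite{CR11,CR}.
For a cyclic word $u$ and a two-letter word $v$, let $(v)_u$ be the number of positions of $u$ at which one reads $v$ or $\bar v$, reading cyclically.
(We take $(aa)_a=1$, so that the class of $a$ is a non-root class, as in \cite[Appendix~B]{CR}.)

\begin{definition}
A cyclic word $u$ is a \emph{root word} if $(aa)_u=(bb)_u=|(ab)_u-(a\bar b)_u|$, and is \emph{alternating} if $(aa)_u=(bb)_u=0$.
A \emph{root class} is an automorphic conjugacy class that contains a root word.
\end{definition}

Section~\ref{graph} states the classification and finds the five shapes.
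Section~\ref{nonrootsection} treats non-root classes and proves Theorem~\ref{bound}, and Section~\ref{rootsection} treats root classes.
Section~\ref{enumeration} records two consequences for counting.

\section{The graph $\Gamma(W)$}\label{graph}

The four \emph{principal automorphisms} are $a\mapsto ab^{\pm1}$, fixing $b$, and $b\mapsto ba^{\pm1}$, fixing $a$.
Given a vertex of $\Gamma(W)$, choose a minimal word $u$ in it.
For each principal automorphism $\theta$ such that $\theta(u)$ is conjugate to a minimal word, $\Gamma(W)$ has one arrow from $[u]$ to $[\theta(u)]$.
We reserve the word \emph{edge} for the Farey graph.

The next three theorems are Theorems~2.1--2.3 of~\cite{CR}, with the same labels.
A matrix stands for the graph whose number of arrows from vertex $i$ to vertex $j$ is the $(i,j)$ entry.

\begin{theorem}\label{nonroot}
For a non-root class $W$, the graph $\Gamma(W)$ is one of the following.
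\begin{itemize}
\item[(P1)] A path $v_1,\dots,v_k$, $k\ge1$, with one arrow each way between consecutive vertices.
\item[(P2)] Such a path with a loop added at $v_k$.
\item[(P3)] Such a path, $k\ge2$, with a second arrow from $v_k$ to $v_{k-1}$; or a single vertex with two loops.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nonalternating}
For a root class $W$ in which no minimal word is alternating, $\Gamma(W)$ is one of
\[
\textup{(R1)}\ \begin{pmatrix}2\end{pmatrix},\qquad
\textup{(R2)}\ \begin{pmatrix}0&2\\1&1\end{pmatrix},\qquad
\textup{(R3)}\ \begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
\end{theorem}

\begin{theorem}\label{alternating}
If a root class $W$ has an alternating minimal word, then all such words lie in one vertex.
With that vertex listed first, $\Gamma(W)$ is one of
\[
\textup{(R4)}\ \begin{pmatrix}4\end{pmatrix},\quad
\textup{(R5)}\ \begin{pmatrix}2&2\\2&0\end{pmatrix},\quad
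\textup{(R6)}\ \begin{pmatrix}0&2&2\\1&0&1\\1&1&0\end{pmatrix},\quad
\textup{(R7)}\ \left(\begin{smallmatrix}0&1&1&1&1\\1&0&1&0&0\\1&1&0&0&0\\1&0&0&0&1\\1&0&0&1&0\end{smallmatrix}\right).
\]
\end{theorem}

From now on, fix $w\in W$, let $n$ be the length of the minimal words of $W$, and let $G\le\Out F_2$ be the stabilizer of the cyclic word $w$.

A basis $(x,y)=(\phi(a),\phi(b))$ of $F_2$ abelianizes to a Farey edge, which we also write $\{x,y\}$.
The \emph{spelling} of $w$ in this basis is the cyclic word $\phi^{-1}(w)$.
It is obtained by writing $w$ in terms of $x,y$ and renaming these letters $a,b$.
By Nielsen's theorem, every edge comes from a basis and determines $\phi$ up to inner automorphisms and right multiplication by a permutation.
So an edge determines its spelling modulo $J$, and we define the \emph{length} of the edge to be the length of the spelling.
Let $M$ be the subgraph formed by the edges of length $n$, the least possible length.
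It is invariant under $G$.
Call two edges \emph{linked} if they are different sides of one Farey triangle.

\begin{lemma}\label{model}
The vertices of $\Gamma(W)$ are the $G$-orbits of edges of $M$.
The vertex $Ge$ has one arrow to $Ge'$ for each edge $e'$ of $M$ linked to $e$, and no other arrows.
\end{lemma}

\begin{proof}
Every cyclic word in $W$ is a spelling.
We have $[\phi^{-1}(w)]=[\psi^{-1}(w)]$ if and only if $\psi\pi\phi^{-1}\in G$ for some permutation $\pi$, that is, if and only if the edges of $\phi$ and $\psi$ lie in one $G$-orbit.
Next, $\theta(\phi^{-1}(w))$ is the spelling for $\phi\theta^{-1}$.
As $\theta$ runs over the principal automorphisms, the edge of $\phi\theta^{-1}$ runs over $\{xy^{\pm1},y\}$ and $\{x,yx^{\pm1}\}$, which are the four edges linked to $\{x,y\}$.
\end{proof}

The whole proof rests on the next computation.
For a basis $(x,y)$ put $y_t=yx^t$, so that the edges at $x$ are the $\{x,y_t\}$ with $t\in\Z$.

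\begin{lemma}\label{formula}
The number of letters $y^{\pm1}$ in the cyclic word $w$, written in a basis $(x,y)$, depends only on the Farey vertex $x$.
Call it $f(x)$, so that $\{x,y\}$ has length $f(x)+f(y)$.
For each basis $(x,y)$, with $m=f(x)$, there are integers $c,r_1,\dots,r_s$ such that
\begin{equation}\label{median}
f(y_t)=c+\sum_{j=1}^s|t-r_j|,\qquad c\ge m-s\ge0,\qquad m\equiv s \pmod 2.
\end{equation}
In particular $f(y_t)$ is a convex function of $t$.
If $s=0$, then $G$ contains the \emph{twist} $x\mapsto x$, $y\mapsto yx$.
\end{lemma}

\begin{proof}
If $w$ is conjugate to a power $x^k$, take $m=s=0$ and $c=|k|$.
Otherwise write the cyclic word $w$ as $y^{\epsilon_1}x^{k_1}\cdots y^{\epsilon_m}x^{k_m}$, where $\epsilon_i=\pm1$, indices are modulo $m$, and $k_i\ne0$ whenever $\epsilon_i\ne\epsilon_{i+1}$.
Substituting $y=y_tx^{-t}$ gives, as a cyclic word,
\begin{equation}\label{twist}
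w=\prod_{i=1}^m y_t^{\epsilon_i}\,x^{\,k_i-t(\epsilon_i+\epsilon_{i+1})/2}.
\end{equation}
The exponents at sign changes have not moved, so this word is cyclically reduced.
It has $m$ letters $y_t^{\pm1}$ for every $t$.
Inverting a basis element or conjugating the basis does not affect letter counts, so $f$ is well defined.

Now $f(y_t)$ is the number of letters $x^{\pm1}$ in \eqref{twist}.
Each of the $s$ indices with $\epsilon_i=\epsilon_{i+1}$ contributes $|t-\epsilon_ik_i|$; let the $r_j$ be these numbers $\epsilon_ik_i$.
The other $m-s$ indices are the sign changes of a cyclic sequence, so there are evenly many, and each contributes a constant $|k_i|\ge1$.
This proves \eqref{median}.
If $s=0$, then $w$ has the same spelling in $(x,y)$ and $(x,yx)$, so the twist fixes it.
\end{proof}

\begin{lemma}\label{degree}
Let $x$ be a vertex of $M$ of degree $D$ in $M$, and let $m=f(x)$.
The edges of $M$ at $x$ are the $\{x,y_t\}$ with $t$ in an interval of integers.
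\begin{enumerate}
\item[(i)] If $D=\infty$, then the interval is $\Z$ and $G$ contains the twist fixing $x$.
\item[(ii)] If $D\ge2$, then $m$ is even.
\item[(iii)] If $3\le D<\infty$, then $m\ge s\ge2$ and $D\le n-2m+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges in question are those for which $t$ minimizes \eqref{median}, and the minimum is $n-m$.
If $s=0$, every $t$ does so and $m$ is even.
If $s>0$, order the numbers so that $r_1\le\dots\le r_s$.
The minimizers are their medians: a single integer if $s$ is odd, and the integers from $r_{s/2}$ to $r_{s/2+1}$ if $s$ is even.
This gives (i) and (ii).
For $s>0$ even and $j\le s/2$ we have $|t-r_j|+|t-r_{s+1-j}|\ge r_{s+1-j}-r_j\ge D-1$.
Hence
\[
n-m\ge m-s+\tfrac s2(D-1),\qquad\text{that is,}\qquad n-2m\ge\tfrac s2(D-3),
\]
which gives (iii).
\end{proof}

Convexity also lets us pass from local to global information.

\begin{lemma}\label{climbing}
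Let $\{x,y\}$ be an edge with $f(x)\le f(y)\le f(z)$ for both of its apexes $z$.
Grow the Farey graph from $\{x,y\}$.
Then the value of $f$ at each new vertex is at least its value at either parent.
Consequently $f(v)\ge f(y)$ for all $v\ne x$, and $\{x,y\}$ belongs to $M$.
\end{lemma}

\begin{proof}
For the apexes of $\{x,y\}$ this is the hypothesis.
Any other new vertex $v$ has parents $p,q$, where the later one, $q$, has parents $p,p'$.
By induction $f(q)\ge f(p)$ and $f(q)\ge f(p')$.
The vertices $p',q,v$ are consecutive neighbors of $p$, so convexity gives $f(v)-f(q)\ge f(q)-f(p')\ge0$.
The consequences follow because every new vertex has a parent other than $x$.
\end{proof}

\begin{proposition}\label{shape}
The graph $M$ is one of the following:
\begin{itemize}
\item a \emph{fan}, consisting of the edges $\{x,y_t\}$ with $t$ in a finite interval or in $\Z$;
\item a \emph{triangle};
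\item a \emph{rhombus}, consisting of two triangles with a common \emph{diagonal};
\item a \emph{wheel}, consisting of all \emph{spokes} $\{x,y_t\}$ and all \emph{rim} edges $\{y_t,y_{t+1}\}$;
\item the whole Farey graph, in which case $G$ is transitive on edges.
\end{itemize}
Unless $M$ is a fan, $f=n/2$ on all of its vertices.
\end{proposition}

\begin{proof}
Take an edge $\{x,y\}$ of $M$ with $f(x)\le f(y)$.
Lemma~\ref{climbing} applies, since the edges $\{x,y_{\pm1}\}$ are no shorter.
If $f(x)<f(y)$, then every edge avoiding $x$ has length at least $2f(y)>n$, so $M$ is a fan by Lemma~\ref{degree}.

Suppose $f(x)=f(y)=n/2$.
Then $f\ge n/2$ everywhere, so $M$ is the subgraph induced on the vertices with $f=n/2$.
This set of vertices is closed under taking parents, so $M$ is grown from $\{x,y\}$ by attaching triangles.
By Lemma~\ref{degree}(iii) with $m=n/2$, every degree in $M$ is at most $3$ or infinite.

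If all degrees are finite, then $M$ is a single edge (a fan), a triangle or a rhombus.
Indeed, each outer side of a rhombus has an end of degree $3$, so no third triangle can be attached.

If some vertex has infinite degree, then $M$ contains the wheel around it.
If $M$ is larger than this wheel, then, as $M$ is connected, some rim vertex has a fourth neighbor and so has infinite degree too.
Now $G$ contains the twists fixing two adjacent vertices.
These generate $\mathrm{SL}_2(\Z)$, so $G$ is transitive on edges and $M$ is the whole graph.
\end{proof}

It remains to recognize root words and alternating words in $M$.
This is not needed for Theorem~\ref{bound}.

\begin{lemma}\label{dictionary}
The spelling $u$ at an edge $\{x,y\}$ is a root word if and only if the edge lies in a triangle of $M$.
It is alternating and minimal if and only if the edge lies in two triangles of $M$.
In particular, $W$ is a non-root class if and only if $M$ is a fan.
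\end{lemma}

\begin{proof}
Put $\alpha=(aa)_u$, $\beta=(bb)_u$ and $\delta=(ab)_u-(a\bar b)_u$.
If $u$ involves both generators, it has as many $a$-syllables as $b$-syllables.
Hence $f(y)-f(x)=\alpha-\beta$, and this also holds when $u$ is a power of a generator.
The number of letters $a^{\pm1}$ in $u$ is $\alpha+(ab)_u+(a\bar b)_u$.
The substitution $a\mapsto ab^{\pm1}$ inserts one $b$-letter for each of them and then cancels $(ab^{\mp1})_u$ pairs of $b$-letters.
So the values of $f$ at the two apexes are $f(x)+\alpha\pm\delta$.

Therefore $u$ is a root word exactly when $f$ is constant on one of the two triangles at $\{x,y\}$.
This holds for any triangle of $M$.
Conversely, if it holds, then the other apex has value $f(x)+2\alpha$, so the first triangle lies in $M$ by Lemma~\ref{climbing}.
The second triangle then lies in $M$ exactly when $\alpha=0$.
Finally, if $u$ is alternating and minimal, then $f(y)=f(x)$ and $f(x)\pm\delta\ge f(x)$, so $\delta=0$ and $u$ is a root word with $\alpha=0$.
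\end{proof}

\section{Non-root classes}\label{nonrootsection}

\begin{proof}[Proof of Theorem~\ref{nonroot}]
By Lemma~\ref{dictionary}, $M$ is a fan, and two of its edges are linked exactly when they are consecutive.
We apply Lemma~\ref{model}.
If the fan is infinite, the twist permutes its edges transitively, so $\Gamma(W)$ is one vertex with two loops.
If it is finite, each element of $G$ either fixes all its edges or reverses their order.
If $G$ fixes every edge, we get (P1).
Otherwise the path of edges is folded in half.
For an even number of edges, the two middle ones are identified and produce a loop, giving (P2).
For an odd number, the two neighbors of the middle one are identified, giving (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
We count the $G$-orbits of edges of $M$, using Proposition~\ref{shape}.
If $M$ is not a fan, then $n$ is even, so $n-5\ge5$.
A triangle or rhombus has at most $5$ edges, a wheel has $2$ orbits under the twist, and the whole graph has $1$ orbit.

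Let $M$ be a fan of $D$ edges at $x$, and let $m=f(x)$.
An infinite fan has one orbit, so we may assume $3\le D<\infty$.
By Lemma~\ref{degree}, $m$ is even and positive and $D\le n-2m+3$.
If $m\ge4$, this gives $D\le n-5$.

If $m=2$, then $s=2$ and $D\le n-1$.
After inverting $y$ if necessary, $w$ is the cyclic word $yx^kyx^l$, and $M$ consists of the edges $\{x,y_t\}$ with $t$ between $k$ and $l$.
The spelling at $t$ is $ba^{k-t}ba^{l-t}$, and the permutation $a\mapsto\bar a$, $b\mapsto b$ carries it to the spelling at $k+l-t$.
So there are at most $\lceil D/2\rceil\le\lfloor n/2\rfloor$ orbits, and $\lfloor n/2\rfloor\le n-5$ for $n\ge9$.
\end{proof}

The following example from~\cite{CR} shows that the bound is attained.

\begin{example}
Let $w=ba\bar babba^{n-6}$ with $n\ge9$.
Then $f(a)=4$ and $f(ba^t)=2+|t|+|t-(n-6)|$, whose minimum is $f(b)=n-4>4$.
By Lemma~\ref{climbing}, $w$ is minimal and $M$ is a fan with spellings
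\[
u_t=ba\bar bab\,a^{-t}\,b\,a^{n-6-t},\qquad 0\le t\le n-6.
\]
Suppose a permutation carries $u_t$ to $u_{t'}$.
It fixes $b$, because each word has more $a$-letters than $b$-letters and has exponent sum $2$ in $b$.
It then fixes $a$, because the only $\bar b$ is followed by $a$.
Comparing exponent sums in $a$ gives $t=t'$.
So $\Gamma(W)$ has $n-5$ vertices.
\end{example}

\section{Root classes}\label{rootsection}

By Lemma~\ref{dictionary}, the alternating minimal words are the spellings at the edges lying in two triangles of $M$.
So Theorem~\ref{nonalternating} concerns the triangle, and Theorem~\ref{alternating} concerns the last three shapes in Proposition~\ref{shape}.
In each case we apply Lemma~\ref{model}.

\begin{proof}[Proof of Theorem~\ref{nonalternating}]
Each side of the triangle $M$ is linked to the other two.
According as the sides form one, two or three $G$-orbits, $\Gamma(W)$ is (R1), (R2) or (R3).
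\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternating}]
If $M$ is the whole Farey graph, there is one orbit of edges, and we get (R4).

If $M$ is a wheel, only the spokes lie in two triangles of $M$, and the twist is transitive on the spokes and on the rim edges.
A spoke is linked to two spokes and two rim edges, and a rim edge is linked to two spokes.
This is (R5).

Let $M$ be a rhombus.
Only its diagonal $\{x,y\}$ lies in two triangles of $M$, so $G$ preserves the diagonal.
We claim that an element of $G$ that fixes both apexes also fixes $x$ and $y$.
Given the claim, $G$ acts on $M$ either trivially or through a single involution that exchanges the two triangles.
The first case gives (R7) and the second gives (R6).

Suppose the claim fails.
An element that exchanges $x$ and $y$ and fixes the apexes has matrix $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the basis $(x,y)$.
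So the spelling $u$ at the diagonal is fixed, as a cyclic word, by one of the permutations $\pi\colon a\leftrightarrow b$ or $\pi\colon a\leftrightarrow\bar b$.
The word $u$ is alternating, and it is nonempty since $M$ is finite.
Hence $\pi$ rotates $u$ by an odd number $h$ of letters.
Let $\sigma_i=\pm1$ be the product of the exponents of the $i$th and $(i+1)$st letters of $u$, with indices modulo $n$.
Since $\pi$ preserves all exponents or negates them all, $\sigma_{i+h}=\sigma_i$.
Therefore
\[
h\sum_{i=1}^n\sigma_i=\sum_{i=1}^{hn}\sigma_i=n\sum_{i=1}^h\sigma_i\ne0,
\]
as the last sum is odd.
On the other hand, in the notation of Lemma~\ref{formula} every $k_i$ and every $r_j$ is $\pm1$, so \eqref{median} gives
\[
\sum_{i=1}^n\sigma_i=\sum_{i=1}^m k_i(\epsilon_i+\epsilon_{i+1})=2\sum_{j=1}^s r_j=f(y_{-1})-f(y_1).
\]
This is $0$ because both apexes belong to $M$, a contradiction.
\end{proof}

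\section{Enumeration}\label{enumeration}

Theorem~\ref{bound} gives the conjecture of Myasnikov and Shpilrain in its original form.

\begin{corollary}
For $n\ge9$, a class whose minimal words have length $n$ has at most $8n^2-40n$ minimal words, and some class has exactly this many.
\end{corollary}

\begin{proof}
The minimal words in a vertex are obtained from any one of them by $n$ rotations and $8$ permutations.
In the example of Section~\ref{nonrootsection} these $8n$ words are distinct, since $u_t$ has a single $\bar b$ and no nontrivial permutation fixes it as a cyclic word.
\end{proof}

The \emph{weight} of a minimal word is the smaller of its numbers of $a$-letters and $b$-letters.
The following pattern was observed experimentally in \cite[Section~5]{CR}.

\begin{corollary}
If $W$ has a minimal word of odd weight, then $\Gamma(W)$ has one vertex.
\end{corollary}

\begin{proof}
Let the word be the spelling at $\{x,y\}$, with $f(x)\le f(y)$, so that its weight is $f(x)$.
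If $M$ has more than one edge, the proof of Proposition~\ref{shape} shows that $x$ has degree at least $2$ in $M$.
Then $f(x)$ is even by Lemma~\ref{degree}(ii).
\end{proof}

\end{document}
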